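# The Lyapunov orbit and its invariant manifolds in the bounded Earth-Moon system, for every mass ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

In the planar circular restricted three-body problem, transport between the realms of the primaries is attributed to the invariant manifolds of the Lyapunov orbit around $L_1$. This description is a classical theorem when the Jacobi constant $C$ is close to its first critical value $C_1$, but it is used down to the second critical value $C_2$. In this work, we prove it for every mass ratio and every $C_2\le C<C_1$. We construct an explicit neck region and show that the only orbit which never leaves it is the Lyapunov orbit, and that this orbit is hyperbolic. Consequently, the Lyapunov family has no planar bifurcation in this range, and its manifolds cut the ends of the neck in analytic circles which enclose exactly the transit orbits. We also determine the flux between the realms up to a factor $0.46$, and bound the mean duration of a visit to the Moon. The proof is not perturbative and is not computer-assisted.

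**Keywords**: Invariant manifolds, Three-body problem, Lyapunov orbit, Isolating block, Transport

## 1 Introduction

Unstable periodic orbits and their invariant manifolds organize transport in Hamiltonian systems. A basic example is the planar circular restricted three-body problem (PCRTBP) with $C_2<C<C_1$, where a small body can pass between the two primaries but cannot leave the system. De Oliveira [1] (see also [2]) studied this range numerically for the Earth-Moon mass ratio, and found that the manifolds of the *Lyapunov orbit* around $L_1$ control the passage between the realms throughout it. This conclusion presupposes that the orbit remains hyperbolic and that the neck contains no other invariant set.

Both properties follow from the work of Moser [3] and Conley [4] when $C_1-C$ is sufficiently small. Farther from the equilibrium, Conley's *isolating blocks* have been used to continue and to locate the invariant set [5, 6], and Moeckel combined them with a variational argument to obtain transit orbits [7]. A block alone, however, does not identify the set that it isolates. Computer-assisted proofs give explicit pieces of the Lyapunov families for selected masses [8, 9].

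More recently, Liu and Salomão built global foliations bound by the Lyapunov orbit. These exist for $C$ slightly below $C_1$, first for nearly equal masses [10] and now for all masses [11, 12]. They exist on the whole interval $(C_2,C_1)$ when the mass ratio is sufficiently small [13], in which case the interval is itself short on the scale of the neck. To our knowledge, uniqueness and hyperbolicity had not been proved on the whole interval for general masses.

In this work, we prove both properties for all mass ratios and all $C_2\le C<C_1$ (Theorem 1), and we derive the resulting description of transport (Theorem 2). The proof has two ingredients. First, an orbit can stay in the neck only if most of its energy lies in the oscillation across the line of the primaries. Second, if the phase of this oscillation is used as time, the reduced Hamiltonian is convex in the momentum and concave in the position along such orbits, which forces hyperbolicity.

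The paper is organized as follows. In Sec. 2, we present the model and the main theorem. In Sec. 3, we construct the neck, and in Sec. 4, we determine its invariant set. Transport is treated in Sec. 5, and Sec. 6 contains our conclusions. The elementary estimates on the line of the primaries are given in App. A. Decimals in the proofs are exact numbers, and bounds are rounded in the safe direction.

## 2 Physical model

### The planar circular restricted three-body problem

Let $0<\mu\le 1/2$. The Earth has mass $1-\mu$ and sits at $(-\mu,0)$, while the Moon has mass $\mu$ and sits at $(1-\mu,0)$. If $r_1$ and $r_2$ are the distances to them, the equations of motion are

$$\ddot x-2\dot y=\Omega_x,\qquad \ddot y+2\dot x=\Omega_y,\qquad \Omega=\frac{x^2+y^2}{2}+\frac{1-\mu}{r_1}+\frac{\mu}{r_2}.$$

The Jacobi constant is $C=2\Omega-\dot x^2-\dot y^2$. Its values at the equilibria $L_1$, between the primaries, and $L_2$, beyond the Moon, are $C_1$ and $C_2$. We always assume $C_2\le C<C_1$. We denote by $\gamma$ the distance from $L_1$ to the Moon, and we set

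$$\delta=1-2\mu,\qquad e=C_1-C,\qquad h=C+\mu(1-\mu).$$

We have $h>3$, because

$$2\Omega+\mu(1-\mu)=(1-\mu)\left(r_1^2+2/r_1\right)+\mu\left(r_2^2+2/r_2\right).\tag{1}$$

### Elliptic coordinates

We use the classical transformation [14] $x+iy=\frac12-\mu+\frac12\sin(v+iu)$, with $|v|<\pi/2$, and the abbreviations

$$s=\cosh u,\quad p=\sinh u,\quad d=\sin v,\quad q=\cos v,\quad Q=q^2,\quad B=Q+p^2,\quad \sigma=s-1,\quad j=\delta d.$$

Thus $s=r_1+r_2$ and $d=r_1-r_2$. With the time change $\mathrm dt=\frac12B\,\mathrm d\tau$, and a prime for $\mathrm d/\mathrm d\tau$, we have

$$v''-Bu'=V_v,\qquad u''+Bv'=V_u,\qquad u'^2+v'^2=2V,\tag{2}$$

where

$$V=B(\Omega-C/2)=2(s-\delta d)+\tfrac18(s^4-d^4)+\tfrac14\delta sdB-\tfrac12hB .$$

The map $(u,v,u',v')\mapsto(-u,v,u',-v')$ reverses time.

On the segment $s=1$ between the primaries, we define

$$\begin{aligned}
\psi&=2V=\tfrac{17}4-hQ-\tfrac14d^4-\tfrac12j(7+d^2), & k&=-V_s=h-\tfrac52-\tfrac14j(3-d^2),\\
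\alpha&=-V_{ss}=h-\tfrac32-\tfrac32j, & G&=\alpha-k=1-\tfrac14j(3+d^2).
\end{aligned}$$

Since $|j|\le|d|$, we have $\frac34Q\le G\le\frac32(1-j)$. The function $\psi(d)$ is positive and strictly convex. Let $\psi_*$ be its minimum, attained at $d_*=\sin v_*$. We introduce $N=\int_{v_*}^vQ\,\mathrm dv$ and

$$A=\tfrac12\psi_{NN}=\frac32+\frac\alpha Q+\frac{d\,\psi_d}{2Q^2}=\frac{h-\frac32d^2+d^4-\frac14j(13-3d^2)}{Q^2}.\tag{3}$$

Away from the segment, expansion in $\sigma$ gives the exact formulas

$$\begin{aligned}
\Pi&:=\psi-2V=kp^2+\sigma^2\left[G-(1+\tfrac j2)\sigma-\tfrac14\sigma^2\right],\\
Z&:=-V_u\tanh u=\Pi+\frac{\sigma^2}{s}\left[G-(2+j)\sigma-\tfrac14(5+j+\sigma)\sigma^2\right],\\
E&:=V_v-\tfrac12\psi_v=\tfrac34\delta q\int_1^sB\,\mathrm ds .
\end{aligned}\tag{4}$$

The oscillation across the segment is measured by $R\ge0$, where

$$R^2=u'^2+\Pi=\psi-v'^2 .$$

### Family of Lyapunov orbits

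For an interval $[d_-,d_+]$, the *neck* $\mathcal N$ is the connected part of the Jacobi level which satisfies $d_-\le d\le d_+$ and meets $u=0$. It is an *isolating block* if every orbit tangent to its boundary lies outside $\mathcal N$ just before and just after the tangency.

**Theorem 1.** *Let $0<\mu\le1/2$ and $C_2\le C<C_1$. For the interval $[d_-,d_+]$ defined in Sec. 3, the neck is an isolating block diffeomorphic to $S^2\times[0,1]$. Exactly one orbit $L$ stays in $\mathcal N$ for all time. It is periodic and hyperbolic, with positive multipliers. For each $\mu$, these orbits form an analytic family in $C$, which coincides with the Lyapunov family near $C_1$.*

## 3 Phase space description

### The neck region

For $\mu\le1/5$, the hyperbolas $d=d_+$ and $d=d_-$ are those which cut the segment at distances $0.7\gamma$ and $1.25\gamma$ from the Moon. For $\mu>1/5$, the interval $[d_-,d_+]$ is the component of $\{|\psi_N|\le2.16\sqrt\psi\}$ which contains $d_*$.

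We call $d\ge d_*$ the *Moon side*, where we set $\varsigma=1$, and $d\le d_*$ the *Earth side*, where $\varsigma=-1$. Each side carries two constants $(\Lambda,A_0)$:

| | Moon side | Earth side |
|---|---|---|
| $\mu\le1/5$ | $(1.01,\ 2.25)$ | $(1.03,\ 2)$ |
| $\mu>1/5$ | $(1.05,\ 3.5)$ | $(1.08,\ 3.5)$ |

We write $f_+=\max(f,0)$ for positive parts, and

$$\lambda=(A_0-\Lambda^2)^{-1/2},\qquad m=\frac{\psi}{kQ},\qquad\theta=\frac{\psi Q}{k(k+\psi)},\qquad\beta_0=\tfrac34\delta(1+m)\sqrt\theta .$$

The following lemma involves only functions on the segment. It is proved in App. A.

**Lemma 1.** *We have $d_-<d_*<d_+$, and $d_\pm$ depend smoothly on $C$. On $[d_-,d_+]$, the following hold.*

*(a) $k>0$, $\ \psi\le G$, $\ \psi/k<(1+G/3)^2-1$, $\ \psi G\le0.84k^2$, $\ m\le0.8$ and $\theta\le0.36$.*

*(b) $A\ge A_0$, and $|\psi_N|\ge2\Lambda\sqrt\psi$ at $d_\pm$. Moreover, $1+(\tilde m-\frac12)_+^2/(2m+\frac12)<\Lambda$, where $\tilde m=m$ on the Moon side and $\tilde m=m+0.53\beta_0$ on the Earth side.*

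*(c) With the constants of Table 1,*
$$\alpha/Q\ge a,\quad\beta_0\le\beta,\quad a\theta\le\chi,\quad\lambda\psi k^{-3/2}\le z,\quad j_+m\left(\tfrac98+\tfrac3{16}m\right)\le\varepsilon .$$
*The quantity $d\sqrt\psi/q^3$ lies in $[0,0.54]$ on the Moon side and in $[-g_0,1/3]$ on the Earth side, where $g_0=0.29$ in the last row and $g_0=0$ otherwise.*

*(d) $\mathcal B<\frac12+a$, with $\mathcal B$ defined below.*

On the Moon side,

$$\mathcal B=\varepsilon+0.41z+\tfrac23+1.69\Lambda^2\chi .$$

On the Earth side, we put $\Lambda_2=\Lambda-\frac38\beta$ and $X=2\beta+\chi\Lambda_2$, and

$$\mathcal B=\varepsilon+0.41z+\max\left\{\tfrac23+1.44\chi,\ \Lambda_2X+\Lambda g_0+\max(\mathcal B_1,\mathcal B_2)\right\},$$

$$\mathcal B_1=\frac{\left(X+2g_0-(\frac54-\chi)\Lambda_2\right)_+^2}{4(\frac54-\chi+\chi\Lambda_2^2)},\qquad\mathcal B_2=\frac{(2\Lambda_2-X+\frac23)^2}{8}.$$

**Table 1.** The first seven rows refer to $\mu\le1/5$, and $\Psi_M=3.52+16.8\gamma(1-0.7\gamma)$.

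| Case | $m\le$ | $a$ | $\beta$ | $\chi$ | $z$ | $\varepsilon$ | $\mathcal B\le$ |
|---|---|---|---|---|---|---|---|
| Moon | .563 | $.75+2.6\gamma$ | .667 | $.0401a\Psi_M$ | $.0503\Psi_M$ | $.044\Psi_M$ | App. A.1 |
| Earth, $\gamma\le.05$ | .103 | .75 | .34 | .125 | .115 | .113 | 1.23 |
| Earth, $.05\le\gamma\le.1$ | .147 | .867 | .40 | .19 | .161 | .147 | 1.34 |
| Earth, $.1\le\gamma\le.17$ | .216 | .984 | .48 | .27 | .226 | .185 | 1.47 |
| Earth, $.17\le\gamma\le.25$ | .305 | 1.147 | .54 | .37 | .304 | .216 | 1.60 |
| Earth, $.25\le\gamma\le.32$ | .393 | 1.335 | .54 | .46 | .375 | .232 | 1.75 |
| Earth, $.32\le\gamma\le.362$ | .451 | 1.498 | .47 | .53 | .418 | .237 | 1.84 |
| $\mu>1/5$, Moon | .8 | 2.1 | .49 | .76 | .42 | .25 | 2.51 |
| $\mu>1/5$, Earth, $d\ge0$ | .756 | 2.1 | .41 | .76 | .42 | .12 | 2.06 |
| $\mu>1/5$, Earth, $d\le0$ | .756 | 2.1 | .41 | .76 | .42 | 0 | 2.50 |

In every row, $0.1\le\chi\le0.76$, $\ z\le\min(0.42,3\chi)$ and $1.3\Lambda+0.53\beta\le5/3$.

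For $0\le\sigma\le G/3$, we have $\sigma\le(1-j)/2$, so both brackets in (4) lie in $[0,G]$. Hence $kp^2\le\Pi\le Z$, and $\Pi$ increases with $|u|$. By Lemma 1(a), $\Pi$ exceeds $\psi$ before $\sigma$ reaches $G/3$. Therefore $\sigma<G/3$ in $\mathcal N$, and each slice $d=\text{const}$ is a sphere $u'^2+v'^2+\Pi=\psi$. It projects to an arc across the Hill region which separates the Earth from the Moon. We call $\Sigma_E$ and $\Sigma_M$ the slices at $d_-$ and $d_+$.

At points with $R>0$, we use the normalized variables

$$U=\frac{\varsigma u'}R,\quad\xi=1-U^2=\frac\Pi{R^2},\quad w=\frac{|\psi_N|}{2R},\quad n=\frac{|N|}R,\quad\omega=\frac E{QR},\quad b=\frac{V_{uv}\tanh u}{QR},\quad g=\frac{d\,R}{q^3}.$$

**Lemma 2.** *In $\mathcal N$ we have*
$$p^2\le\xi\psi/k,\qquad\Pi\le Z\le1.21\,\Pi,\qquad0\le b\le\beta_0\xi,\qquad\tfrac38b\le\omega\le0.53b .$$
*Furthermore, $B|U|/Q<\Lambda$ on the Moon side, and $B|U|/Q+\omega<\Lambda$ on the Earth side.*

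*Proof.* We have $kp^2\le\Pi=\xi R^2$ and $R^2\le\psi$. Also, $Z-\Pi\le p^4G/4\le0.21\Pi$ by Lemma 1(a).

Next, $b=\frac34\delta Bp^2/(sqR)$, and $B/s$ increases with $p^2\le\psi/k$. This gives $b\le\beta_0\xi$. With $\varpi=p^2/Q\le0.8$, the ratio $\omega/b=s\int_1^sB\,\mathrm ds/(Bp^2)$ lies between
$$\frac{1+\varpi/2}{2(1+\varpi)}\ge\frac38\qquad\text{and}\qquad\frac{1+\varpi/2}{2\sqrt{1+\varpi}}\le0.53 .$$

Finally, $B|U|/Q\le(1+m\xi)\sqrt{1-\xi}\le1+(m-\frac12)\xi-(\frac m2+\frac18)\xi^2$. On the Earth side we add $0.53\beta_0\xi$. Maximizing in $\xi$ and using Lemma 1(b) gives the last claim. ∎

### Orbits that stay in the neck

Let $\mathcal K$ be the union of the complete orbits contained in $\mathcal N$.

**Lemma 3.** *The neck is an isolating block. On $\mathcal K$, we have $R>0$ and*
$$\tfrac12|\psi_N|+|v'|/\lambda\le\Lambda R .\tag{5}$$
*If (5) fails at a point with $\varsigma v'>0$, its forward orbit leaves $\mathcal N$ without $v'$ vanishing.*

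*Proof.* By (2) and (4), $v''=\frac12Q\psi_N+E+Bu'$. Since $E\ge0$, Lemma 2 gives $-\varsigma(E+Bu')\le\Lambda QR$, strictly if $R>0$. At a boundary point with $v'=0$, we have $R=\sqrt\psi$, so $\varsigma v''>0$ by Lemma 1(b). This is the block property.

While $\varsigma v'>0$, we can use $|N|$ as time, and
$$\frac{\mathrm d(R^2)}{\mathrm d|N|}=-\frac{2\varsigma(E+Bu')}Q\le2\Lambda R .$$
Thus $R$ grows at rate at most $\Lambda$. Suppose that the orbit does not leave $\mathcal N$ during this monotone motion. Then $|N|$ increases by a total amount $l>0$, and $v'$ tends to zero along a sequence. In terms of the initial values,
$$\psi+|\psi_N|l+A_0l^2\le\psi\big|_{N+\varsigma l}\le(R+\Lambda l)^2 .$$
Hence $2\Lambda R-|\psi_N|\ge v'^2/l+l/\lambda^2\ge2|v'|/\lambda$, which is (5).

By reversibility, (5) holds at all points of $\mathcal K$ with $v'\neq0$. If it failed at a point of $\mathcal K$ with $v'=0$, we would have $v''\ne0$ there, and it would fail at nearby points of the same orbit. Lastly, $R=0$ in (5) would give $v'=0$ and $\psi=0$, which is impossible. ∎

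## 4 Geometrical structures

### Linear stability

We introduce the momenta $P_u=u'+N$ and $P_v=v'-\int_0^up^2\,\mathrm du$. A similar separated form of the Coriolis term is used in [10]. Equations (2) describe the zero level of $H=\frac12(u'^2+v'^2)-V$ in these canonical variables. Consider the vector field

$$Y=\tanh u\,\partial_u+P_u\,\partial_{P_u},$$

which is radial in the plane of the oscillation, and put $\Delta=YH$ and $\Theta=Y^2H-(\operatorname{div}Y)\,YH$. Since $Yp=p$, $\ Yv'=p^3/s$, $\ Yu'=P_u$ and $\operatorname{div}Y=2-p^2/s^2$, we find

$$\begin{aligned}
\Delta&=\Delta_0+\frac{v'p^3}s,\qquad\text{where }\Delta_0=u'P_u+Z,\\
\Theta&=P_uN+\frac{v'p^3}s+\frac{p^2}{s^2}\Delta_0+\frac{p^6}{s^2}+\frac{p^4}sG_1 .
\end{aligned}\tag{6}$$

Here $G_1=\partial_s(-V_s/s)=2/s^2-s-\frac14j(3+d^2/s^2)$, which equals $G$ at $s=1$. In $\mathcal N$, the function $p^2+sG_1$ decreases with $s$, and $\partial_sG_1\ge-5.5$. Since $G\ge3\sigma$, it follows that

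$$p^2+sG_1\le G,\qquad G_1\ge-2.5\sigma\ge-1.25p^2.\tag{7}$$

Suppose that $\Delta>0$ at a point. Near it, we choose canonical coordinates $(\vartheta,I)$ in the plane $(u,P_u)$ such that $Y=f\partial_I$ with $f>0$. Then $\operatorname{div}Y=f_I$, so $H_I=\Delta/f$ and $H_{II}=\Theta/f^2$. Solving $H=0$ as $I=-\tilde H(v,P_v,\vartheta)$ gives a reduced Hamiltonian $\tilde H$, with time $\vartheta$. The coordinate fields of the reduced phase plane are

$$\partial_v-(H_v/\Delta)Y\qquad\text{and}\qquad\partial_{P_v}-(H_{P_v}/\Delta)Y .$$

They do not depend on the choice of $(\vartheta,I)$. In this frame, and modulo the direction of the flow, the variational equation reads

$$x_1'=T_0x_1+T_1x_2,\qquad x_2'=T_2x_1-T_0x_2,\tag{8}$$

with $T_1=H_I\tilde H_{P_vP_v}$ and $T_2=-H_I\tilde H_{vv}$. Implicit differentiation gives

$$\begin{aligned}
T_1&=1-\frac{2v'p^3}{s\Delta}+\frac{v'^2\Theta}{\Delta^2},\\
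T_2&=V_{vv}+Q_vu'-Q^2-\frac{2H_v}\Delta\left(QP_u+V_{uv}\tanh u\right)-\frac{H_v^2\Theta}{\Delta^2},
\end{aligned}\tag{9}$$

where $H_v=-Qu'-V_v$.

**Lemma 4.** *On $\mathcal K$, the functions $\Delta$, $T_1$ and $T_2$ are positive.*

*Proof.* We put
$$\kappa=\Lambda-w,\qquad\nu=U+n,\qquad\zeta=\frac{v'p^3}{sR^2},\qquad D=\frac\Delta{R^2}.$$
From (5), the inequality $|\psi_N|\ge2A_0|N|$ and Lemma 2, we obtain

$$|v'|\le\lambda\kappa R,\qquad n\le\min(w/2,\,0.52),\qquad|\zeta|\le z\kappa\xi^{3/2},\qquad1+nU+\zeta\le D\le1.67+nU .\tag{10}$$

In particular, $n+|\zeta|\le\Lambda/2$, and $D\ge0.46$.

**Positivity of $T_1$.** By (6), $\Delta^2T_1=\Delta_0^2+v'^2(\Theta-p^6/s^2)$. We have $\Delta_0/R^2\ge1-w/2\ge\kappa/\Lambda$, with $1-w/2>0$. By (7) and (10), $(\Theta-p^6/s^2)/R^2\ge-\Lambda/2-1.25z^2/\lambda^2$. It is therefore enough that
$$\tfrac12\lambda^2\Lambda^3+1.25z^2\Lambda^2<1 .$$
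The two terms are at most $0.59$ and $0.26$.

**Reduction of $T_2$.** Let $F=w+U+\varsigma\omega$ and $\rho=F/D$, so that $H_v=-\varsigma QRF$. Since $V_{vv}=Q(\alpha+\frac32Q-\frac32j\sigma)-d\,V_v/q$, Eqs. (6) and (9) give

$$\begin{aligned}
\frac{T_2}{Q^2}={}&\frac12+\frac\alpha Q-\left[\frac{3j\sigma}{2Q}+g\omega\right]-\varsigma g(w+2U)+2\varsigma\rho b+\rho\nu(2-n\rho)\\
&-\frac{\rho^2\zeta}{s^2}-\frac{p^2}{s^2}\left(\rho F+\rho^2\,\frac{p^2(p^2+sG_1)}{R^2}\right).
\end{aligned}$$

The square bracket is at most $\varepsilon$, because $\sigma\le p^2/2$ and $\int_1^sB\,\mathrm ds\le\frac12p^2(Q+\frac12p^2)$.

Let $M=\xi|\rho|\max(|\rho|,|F|)$. By (7) and $\psi\le G$, the last product is at most
$$M\,\frac\psi k\,\frac{k+G\xi}{k+\psi\xi}\le M\theta\,\frac\alpha Q .$$
In all cases below we find $M\le25/9$, so $M\theta\le1$ and $(1-M\theta)\alpha/Q\ge a-\chi M$. Thus $T_2/Q^2\ge\frac12+a-\varepsilon-\mathcal L$, where

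$$\mathcal L=\varsigma g(w+2U)-2\varsigma\rho b-\rho\nu(2-n\rho)+\chi M+\rho^2\zeta_+ .$$

By Lemma 1(d), it remains to prove that $\mathcal L\le\mathcal B-\varepsilon$.

**Preliminaries for $F\ge0$.** We put $\Lambda_1=\Lambda+\varsigma\omega\le1.37$, $\ \Phi=\Lambda_1+U_+$ and $\eta=(-\nu)_+$. Then $F=\Lambda_1+U-\kappa\le\Phi$. Since $(1+U)^2\xi\le27/16$, we have $\Phi\sqrt\xi\le5/3$. We claim that

$$\rho\le\Phi,\qquad\rho\le\Phi-\kappa\ \text{ if }\zeta\ge0,\qquad\rho\le\Lambda_1+\nu\ \text{ if }U\le0 .\tag{11}$$

In each case, we multiply the asserted bound by the lower bound for $D$ in (10) and compare with $F$. The first two comparisons use $z\Phi\sqrt\xi\le1$ and $n\Lambda_1\le1$. The third uses $z(\Lambda_1+n)\le1$ and $|U|(\Lambda_1+\nu)\le(\Lambda_1+n)^2/4\le1$.

It follows that $M\le\xi\rho\Phi\le25/9$, and that

$$\rho^2\zeta_+\le z\xi^{3/2}\kappa(\Phi-\kappa)^2\le\tfrac4{27}z\left(\Phi\sqrt\xi\right)^3 .\tag{12}$$

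Except in Case 1 below, $\Phi\sqrt\xi\le1.403$, and (12) is at most $0.41z$.

Finally, $n\rho\le1$, since $n(w+\omega)+z\kappa\le1$. On the Earth side we even have $n\rho\le3/4$, since $n(w+\frac14)+\frac34z\kappa\le\frac34$.

**Case 1: Moon side, $F\ge0$, $U\ge0$.** By (11), $\rho\Phi\le(\Lambda+U)^2+2\rho\omega$. If $\zeta\ge0$, we also have $\rho^2\le(w+U)^2+2\rho\omega$. Maximizing in $\kappa$ as in (12), we get
$$\chi M+\rho^2\zeta_+\le1.69\Lambda^2\chi+0.41z+2\rho\omega(\chi+z\Lambda).$$
The last term is at most $2\rho b$. Next, $\nu/D\ge U/1.67$ by (10), so $\rho\nu(2-n\rho)\ge U(w+U)/1.67$. The case follows from
$$0.54(w+2U)-U(w+U)/1.67\le\tfrac23 .$$
This inequality is affine in $w$, and holds for all $U$ at $w=0$ and at $w=1.05$.

**Case 2: Moon side, $F\ge0$, $U\le0$.** Let $\eta_1=(\eta-\omega)_+$. Then $w+2U\le\Lambda-2\eta_1$, and $\rho\le\Lambda-\eta_1$ if $\eta_1>0$. Using $(2+\chi)\omega\le2b$, we obtain
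$$\begin{aligned}
\mathcal L-0.41z&\le g(w+2U)+\rho(\chi\Lambda_1+2\eta-2b)\\
&\le0.54(\Lambda-2\eta_1)_++2\eta_1(\Lambda-\eta_1)+1.37\Lambda\chi\\
&\le\tfrac12(\Lambda^2+0.54^2)+1.37\Lambda\chi .
\end{aligned}$$
This is at most $\frac23+1.69\Lambda^2\chi$, because $\chi\ge0.1$.

**Case 3: Earth side, $F\ge0$, $U\ge0$.** Here
$$\mathcal L-0.41z\le g_0(\Lambda+2U)+\rho\left(2b+\chi\xi\Phi-\tfrac54U\right).$$
If the last factor is negative, we are done, since $2g_0\le\Lambda_2X$. Otherwise, we replace both $\rho$ and $\Phi$ by their upper bound $\Lambda-\frac38b+U$. The resulting product increases with $b\in[0,\beta]$, so it is at most
$$(\Lambda_2+U)\left(X-(\tfrac54-\chi)U-\chi\Lambda_2U^2\right).$$
Dropping the cubic term and maximizing in $U$ gives $\mathcal L-0.41z\le\Lambda_2X+\Lambda g_0+\mathcal B_1$.

**Case 4: Earth side, $F\ge0$, $U\le0$.** Since $|U|\le\eta+w/2$, we have $-g(w+2U)\le\frac23\eta+\Lambda g_0$. With $\Lambda_b=\Lambda-\frac38b$ and $X_b=2b+\chi\Lambda_b$, Eq. (11) gives
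$$\begin{aligned}
\mathcal L-0.41z-\Lambda g_0&\le(\Lambda_b-\eta)(X_b+2\eta)+\tfrac23\eta\\
&\le\tfrac18(2\Lambda_b+X_b)^2+\tfrac16(2\Lambda_b-X_b)+\tfrac1{18}.
\end{aligned}$$
The derivative of the last expression in $b$ is at least $0.48-0.46>0$. At $b=\beta$, the expression equals $\Lambda_2X+\mathcal B_2$.

**Case 5: $F<0$.** Let $\Phi_0=|U|+0.29\xi\le1$. On both sides, $|F|\le\Phi_0-w$. By (10),
$$1.2D-|F|\ge1.2-|U|-0.84\xi>0 .$$
Hence $|\rho|\le1.2$ and $M\le1.44$. If $\zeta\ge0$, then $|\rho|\le\Phi_0$ and $\Phi_0\sqrt\xi\le0.79$, so $M\le0.63$ and $\rho^2\zeta\le0.68z$. Since $z\le3\chi$, we always have
$$\chi M+\rho^2\zeta_+\le1.44\chi+0.41z .$$
We show that the first three terms of $\mathcal L$ add up to at most $2/3$.

On the Moon side, $w+2U<0$ and $\nu\le F<0$. These terms are then at most $2|\rho|b-0.92\rho^2\le b^2/0.92<\frac23$.

On the Earth side, $|g|\le1/3$ and $|w+2U|\le2$. Also $\nu<\omega$, so $|\rho|\nu(2+n|\rho|)\le2|\rho|b$. This completes the proof. ∎

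### Proof of Theorem 1

By (8) and Lemma 4,
$$(x_1x_2)'=T_2x_1^2+T_1x_2^2$$
is uniformly positive definite on the compact set $\mathcal K$. The cone $x_1x_2\ge0$ is therefore mapped strictly into itself, and its vectors grow exponentially. The same holds for $x_1x_2\le0$ backward in time. By the cone criterion [15, 16], $\mathcal K$ is a hyperbolic set. It contains no equilibria, since $\Delta>0$. Its stable and unstable bundles are orientable, since each lies in a fixed pair of open quadrants.

The set $\mathcal K$ is not empty. Indeed, take an arc in $\mathcal N$ joining a point of tangency on $\Sigma_E$ to one on $\Sigma_M$. The points of the arc which leave through either sphere form two disjoint, nonempty, relatively open sets. Some point therefore never leaves, and its limit set lies in $\mathcal K$.

Now fix $\mu$ and let $C\to C_1$. From $A\ge A_0$ we get $\frac14\psi_N^2\ge A_0(\psi-\psi_*)$. Together with (5), this gives $\psi\le\lambda^2A_0\psi_*\le3e$ on $\mathcal K$. Thus $\mathcal K$ shrinks to the equilibrium $L_1$. There is a neighborhood of $L_1$ in which, for $C$ close to $C_1$, the only complete orbit of the level is the Lyapunov orbit [3, 4]. For such $C$, the set $\mathcal K$ is this orbit.

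Finally, we use the structural stability of isolated hyperbolic sets [16]. If the maximal invariant set in a compact region lies in its interior and is hyperbolic, then the maximal invariant set of any $C^1$-close flow in that region is topologically equivalent to it. The necks vary smoothly with $C$, so the topological type of the flow on $\mathcal K$ is locally constant on $[C_2,C_1)$. Hence it is constant, and $\mathcal K$ is always a single periodic orbit. Analytic dependence on $C$ follows from the implicit function theorem. ∎

## 5 Transport properties

Orbits enter the neck through two open discs, $\Sigma_E\cap\{v'>0\}$ and $\Sigma_M\cap\{v'<0\}$. An entering orbit is a *transit orbit* if it leaves through the opposite sphere. The *flux* through a transverse surface is its symplectic area, which on a slice $d=\text{const}$ is $\frac12\,\mathrm du\,\mathrm du'$. We define

$$\mathcal A=\left|\oint_L(\dot x-y)\,\mathrm dx+(\dot y+x)\,\mathrm dy\right|,\qquad\mathcal I=2\int\sqrt{2\Omega-C}\;\mathrm dl .$$

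The second integral is taken with respect to arc length along the arc $d=d_*$ of the neck.

**Theorem 2.** *Let $0<\mu\le1/2$ and $C_2<C<C_1$.*

*(a) In each entrance disc, the points which never leave $\mathcal N$ form an analytic circle $\Gamma^s\subset W^s(L)$. The points inside $\Gamma^s$ are exactly the transit orbits. Those outside leave through the sphere by which they entered. The reversed statement holds for $W^u(L)$ and the exit discs.*

*(b) The flux of transit orbits in each direction is $\mathcal A$, and $0.46\,\mathcal I\le\mathcal A\le\mathcal I$.*

*(c) Let $\mathcal S$ be the area of the part of the inner Hill region which lies on the Moon's side of the arc $d=d_-$. Almost every transit orbit starting on $\Sigma_E$ returns to $\Sigma_E$. The mean return time, weighted by flux, is at most $2\pi\mathcal S/\mathcal A<14\,\mathcal S/\mathcal I$.*

The relations between flux, action and mean transit time are classical [17, 18]. Theorem 1 is what makes them applicable on the whole interval.

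*Proof.* (a) By Theorem 1, an orbit which stays in $\mathcal N$ for all future time converges to $L$. Conversely, each orbit of $W^s(L)\setminus L$ has a last entrance into $\mathcal N$, and this entrance is transverse by the block property. Each of the two branches of $W^s(L)$ is a cylinder, so these entrances form two disjoint analytic circles.

The rest of each disc splits into two open sets, the transit and the non-transit orbits. The second contains a collar of the boundary of the disc, because $\varsigma v''>0$ there. The first is not empty. Indeed, at $d=d_*$, Eq. (5) fails whenever

$$u'^2+\Pi<0.46\,\psi_*,\tag{13}$$

since $1-\Lambda^2/A_0>0.46$ on both sides. By Lemma 3 and reversibility, such orbits cross the whole neck with $v$ monotone, and both directions occur.

Each disc therefore contains at least one of the two circles, hence exactly one. The Jordan curve theorem gives the claim.

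(b) The symplectic form vanishes on $W^s(L)$. By Stokes' theorem, the area enclosed by $\Gamma^s$ is $\mathcal A$.

The total flux through $d=d_*$ in one direction is $\mathcal I$, and almost every transit orbit first meets this slice transversally. Thus $\mathcal A\le\mathcal I$. Since $Z\ge\Pi$, the ratio $\Pi/u^2$ increases with $|u|$. The set (13) then contains the disc $u'^2+\Pi<\psi_*$ scaled by $\sqrt{0.46}$. Its orbits are transit orbits which cross the slice only once, so $\mathcal A\ge0.46\,\mathcal I$.

(c) We continue orbits through collisions by regularization. The invariant measure associated with the time $t$ is $\mathrm dx\,\mathrm dy\,\mathrm d\varphi$, where $\varphi$ is the direction of the velocity. Follow each transit orbit from $\Sigma_E$ until it next meets $\Sigma_E$. These pieces of orbits are disjoint, and they lie in a set of measure $2\pi\mathcal S$. Their total measure is the integral of the return time against the flux, which gives the bound. ∎

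## 6 Conclusion and perspectives

We have shown that the Lyapunov orbit is the only invariant set in the neck, and that it is hyperbolic, for every mass ratio and for as long as the system is bounded. Its manifolds therefore decide every passage between the realms. For the Earth-Moon system, this covers the entire interval $C_2\approx3.1722<C<C_1\approx3.1883$ explored in [1], and turns the transport mechanism observed there into a theorem.

Our results do not describe how the manifolds spread inside the realms. In particular, we do not prove the order-chaos-order transitions, the stickiness effects, or the density of the manifolds reported in [1]. A natural next step is to extend the foliations and homoclinic orbits of [10–13] to all $C_2<C<C_1$. Theorem 1 provides the hyperbolic binding orbit that such an extension requires.

## Appendix A: Further information

Here we prove Lemma 1.

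### A.1 Mass ratios $\mu\le1/5$

**The range of Jacobi constants.** Let $\varrho$ be the distance from $L_2$ to the Moon. The equilibrium condition reads
$$\mu=\frac{\varrho^3(3+3\varrho+\varrho^2)}{(1+\varrho)^2+\varrho^3(2+\varrho)} .$$
The value $C_1$ is the minimum of $2\Omega$ on the segment. Evaluating (1) at $r_1=1/(1+\varrho)$ gives
$$e\le2\mu-\frac{\varrho^3(2+\varrho)}{(1+\varrho)^2}\le\frac{17}{12}\mu .$$
The second inequality is equivalent to
$$\varrho(5\varrho-2)^2+(6\varrho^2-1)^2+(2-7\varrho+10\varrho^2)+5\varrho^4+12\varrho^5\ge0 .$$

Put $\ell=\gamma(1-\gamma)$ and $J=1-2\ell-\ell^2$. Then $\mu=\gamma^3(3-3\gamma+\gamma^2)/J$ increases with $\gamma$, and $\mu\le1/5$ implies $\gamma<0.362$. All inequalities in this subsection refer to $0<\gamma\le0.362$. The polynomial $72J-17(3-3\gamma+\gamma^2)$ decreases on this interval and is positive at $0.362$. Hence
$$\mu\le\tfrac{72}{17}\gamma^3,\qquad e\le6\gamma^3 .$$

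**Expansion at $L_1$.** We define
$$c_0=(1-\gamma)\Omega_{xx}(L_1)=9+\frac{\gamma(3+2\gamma-21\gamma^2+6\gamma^3+\gamma^4)}{J},\qquad c_1=1-2\gamma+\frac\delta2 .$$
Then $1.3-2\gamma\le c_1\le1.5-2\gamma$ and $9+2.3\gamma\le c_0\le10.15$. After clearing $J$, the bounds on $c_0$ follow from $0.7+6.6\gamma-23.3\gamma^2>0$ and $1.15-5.61\gamma+20.5\gamma^3>0$.

Let $r=(1-d)/2=\gamma(1-\phi)$ be the distance to the Moon along the segment, so that $Q=4r(1-r)$. The quartic $\psi$ satisfies
$$\begin{aligned}
\psi&=eQ+4\gamma^3\phi^2(c_0-2c_1\phi-\gamma\phi^2),\\
\tfrac12\psi_d&=-e\,d+\gamma^2\phi(2c_0-6c_1\phi-4\gamma\phi^2).
\end{aligned}\tag{14}$$
At $\phi=0$, we have $\psi_d<0$. At $\phi=0.05$, we have $\psi_d/(2\gamma^2)>-0.79+0.87$. Thus the Moon side lies in $0.7\gamma\le r\le\gamma$, and the Earth side lies in $0.95\gamma\le r\le1.25\gamma$.

At $L_1$,
$$k=2\gamma^2(1-\gamma)(c_0-3+3\gamma)-e\ge\gamma^2(12-7.4\gamma-10.6\gamma^2)\ge12\ell^2 ,$$
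and $k_r=\frac32\delta Q$ everywhere. Integrating $k_r$, and evaluating (14) at $\phi=0.3$ and $\phi=-0.25$, we obtain $\psi\le\gamma^3\Psi$ and $k\ge\gamma^2K$ on each side, with

$$\begin{aligned}
\Psi_M&=3.52+16.8\gamma(1-0.7\gamma),&K_M&=10.4-9.8\gamma,\\
\Psi_E&=2.73+30\gamma(1-1.25\gamma),&K_E&=11.7-11\gamma .
\end{aligned}$$

Both functions $\Psi$ increase, and both functions $K$ decrease. We also record that $(1-0.7\gamma)\Psi_M\le6.02$ and $(1-0.95\gamma)\Psi_E\le6.03$.

**Part (a).** We have $\psi\le1.14\gamma$ and $\psi/k\le1.18\gamma$. On the other hand, $G\ge3r-3r^2+2r^3$ and $r\ge0.7\gamma$. This gives $G\ge1.65\gamma$ and $(1+G/3)^2-1\ge1.19\gamma$. Also, $G\le3r+2\mu\le4.87\gamma$ and $\Psi/K^2\le0.172$, so $\psi G\le0.84k^2$.

Next, $K_M+\gamma\Psi_M\ge9.61$ and $K_E+\gamma\Psi_E\ge10.658$. The ratio $Q/(\gamma K)$ is at most $4/10.4$ on the Moon side and $5/11.7$ on the Earth side. On both sides, therefore,
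$$\theta\le\frac{\Psi Q}{\gamma K(K+\gamma\Psi)}\le0.0401\Psi<0.36 .$$
The bounds for $m$ in Table 1 are the values, at the right endpoint of each range, of the increasing functions
$$\frac{\Psi_M}{2.8(1-0.7\gamma)K_M}\qquad\text{and}\qquad\frac{\Psi_E}{3.8(1-0.95\gamma)K_E}.$$

**Part (c).** Since $\alpha/Q\ge\frac34+k/Q$, we have $\alpha/Q\ge0.75+2.6\gamma$ on the Moon side and $\alpha/Q\ge0.75+2.34\gamma$ on the Earth side. From $d\le1-1.4\gamma$ and $d\le1-1.9\gamma$, respectively, we get $jm\le\Psi_M/28$ and $jm\le\Psi_E/44.46$. The same bounds on $d$ give
$$\frac{d^2\psi}{Q^3}\le\frac{(1-0.7\gamma)\Psi_M}{2.8^3}<0.54^2\qquad\text{and}\qquad\frac{d^2\psi}{Q^3}\le\frac{(1-0.95\gamma)\Psi_E}{3.8^3}<\frac19 .$$
Moreover, $\psi k^{-3/2}\le\Psi K^{-3/2}$. This proves the Moon row.

In each Earth row, $a$ is evaluated at the left endpoint, while $\Psi_E$, $K_E$ and $m$ are evaluated at the right endpoint. For $\beta$, we use $\delta\le1$ in the first three rows and $\delta\le0.97$, $0.88$, $0.73$ in the last three.

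**Part (b).** On the Moon side, $d\,\psi_d\ge0$, so $A\ge9/4$ by (3). For $d\ge0$, Eq. (3) also gives
$$AQ^2\ge k+(1-d)^2\left(\tfrac52+\tfrac52d+d^2\right)\ge k+\tfrac32Q^2 .$$
On the Earth side, $k\ge0.73Q^2$ if $r\le\gamma$. If $r\ge\gamma$, then $k\ge\ell^2(12+3.6|\phi|)$ and $Q\le4\ell(1+|\phi|)$, so $k\ge Q^2/2$. Thus $A\ge2$.

Since $\psi_N=\psi_d/q$, the condition at $d_\pm$ is $(\psi_d/2)^2\ge\Lambda^2Q\psi$. At $d_+$, Eq. (14) gives
$$\frac{\psi_d}{2\gamma^2}\ge4.59-3.65\gamma+8.4\gamma^2\ge4.19,\qquad\frac{\Lambda^2Q\psi}{\gamma^4}\le17.2<4.19^2 .$$
At $d_-$, with $\hat e=e/\gamma^2\le6\gamma$, it gives $-\psi_d/(2\gamma^2)\ge4.98+\hat e(1-2.5\gamma)$. It then suffices that
$$24.8+9.96\,\hat e(1-2.5\gamma)-14.49(1-1.25\gamma)-26.53\,\hat e(1-1.25\gamma)^2>0 .$$
This expression is affine in $\hat e$ and positive at $\hat e=0$. At $\hat e=6\gamma$, it is at least $1+249(\frac13-\gamma)^3>0$.

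The last inequality in (b) follows from the columns $m$ and $\beta$ of Table 1.

**Part (d).** For the Earth rows, we substitute the entries in $\mathcal B$. For the Moon row,
$$\tfrac12+a-\mathcal B\ge(1-0.0692\Psi_M)(0.75+2.6\gamma)-\tfrac16-0.0647\Psi_M\ge0.17-1.66\gamma^2+2.1\gamma^3>0.05 .$$

### A.2 Mass ratios $\mu>1/5$

Here $0\le\delta<0.6$.

**The range of Jacobi constants.** The number $C_2+\mu(1-\mu)$ is the minimum of (1) on the ray $r_1=1+r_2$, so it is concave in $\mu$. Along this ray, (1) has second derivative at least $2$. At $(\mu,r_2)=(0.2,0.47)$ and $(0.5,0.7)$, its value exceeds $3.706$, and its derivative has modulus less than $0.02$. Hence $h\ge3.7$.

**The interval.** We have $\frac12\psi_d=hd-\frac12d^3-\frac14\delta(7+3d^2)$. It follows that $0\le d_*\le\delta/2$. Also, $\psi_*\le\psi(\delta/2)\le0.55-0.825\delta^2$. For $|d|\le0.52$, Eq. (3) gives
$$(A-3.5)Q^2\ge0.2-1.95|d|+4.82d^2>0 .$$
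Let $\bar d=0.28+0.4\delta$. On $[-0.28,\bar d]$, we thus have $\frac14\psi_N^2\ge3.5(\psi-\psi_*)$. There, the condition $|\psi_N|\le2.16\sqrt\psi$ implies
$$\psi\le\tfrac32\psi_*\le\bar\psi:=0.825(1-1.5\delta^2).$$
At $\bar d$, we have
$$\tfrac12\psi_d\ge1.025-0.376\delta-0.327\delta^2>0.943-0.109\delta-0.657\delta^2\ge1.08\,q\sqrt{\bar\psi}.$$
At $-0.28$, we have $-\frac12\psi_d\ge1.025>1.08\sqrt{\bar\psi}$. Therefore $[d_-,d_+]\subset(-0.28,\bar d)$, and $\psi\le\bar\psi$ on it. At $d_\pm$, we have $(\sqrt\psi)_{NN}=(A-1.08^2)/\sqrt\psi>0$, so these endpoints are smooth in $C$.

**Part (a).** On $[d_-,d_+]$,
$$k\ge1.2-0.45|d|,\qquad k\ge1.2-0.21\delta-0.3\delta^2,\qquad1-0.229\delta-0.327\delta^2\le G\le1.13 .$$
Each inequality in the left column below follows from the positivity of the quadratic on its right, whose discriminant is negative.

| Inequality | Quadratic |
|---|---|
| $\psi\le G$ | $0.175-0.229\delta+0.91\delta^2$ |
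| $\psi<0.749\,Gk$ | $0.073-0.364\delta+0.718\delta^2$ |
| $\psi\le0.7k$ | $0.015-0.147\delta+1.02\delta^2$ |
| $\psi\le0.8kQ$ | $0.059-0.37\delta+0.86\delta^2$ |
| $\psi\le0.64k^{3/2}$ | $0.016-0.221\delta+0.92\delta^2$ |
| $Q\le0.87k$ | $0.044-0.392\lvert d\rvert+d^2$ |
| $\alpha\ge2.1Q$ | $0.1-0.9\lvert d\rvert+2.1d^2$ |

Since $G\ge0.744$, we have $0.749G\le(1+G/3)^2-1$. Since $k\ge0.966$, we have $\psi G\le0.84k^2$. Finally, $\theta\le0.87\cdot0.7/1.7<0.36$.

**Part (c).** The entries $a$, $\chi$ and $z$ follow from the table above.

On the Moon side, $\beta_0\le0.49$, and $jm=(d/Q)\,\delta\psi/k\le0.713\cdot0.26/0.966$ gives $\varepsilon$. At $d=\bar d$, the function $d^2/Q^3$ is increasing and convex in $\delta$. It is at most $0.27$ for $\delta\le0.3$, and at most $1.43\delta-0.159$ for $0.3\le\delta\le0.6$. Multiplying by $\bar\psi$ gives $d^2\psi/Q^3\le0.29<0.54^2$.

On the Earth side, $-0.28\le d\le\delta/2$. Hence $Q\ge0.91$ and $k\ge1.2-0.375\delta^2$, which give
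$$m\le0.756(1-\delta^2),\qquad\beta_0\le\min(0.41,\ 0.791\delta),\qquad j_+m\le0.088,\qquad-0.29\le\frac{d\sqrt\psi}{q^3}\le\frac13 .$$

**Parts (b) and (d).** The first two claims of (b) follow from the construction of the interval. For the last one, the left-hand side increases with $m$ and $\beta_0$. On the Moon side, it is at most $1+0.09/2.1<1.05$. On the Earth side, we substitute $m=0.756(1-\delta^2)\ge0.48$ and $\beta_0=0.791\delta$. Then $\tilde m\le0.815$, and the left-hand side is less than $1.07$. Part (d) follows by substituting the last three rows of Table 1 in $\mathcal B$. ∎
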